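\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem*{re}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hull}{Hull}
\def\S{\mathbb{S}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\htop{h_{\mathrm{top}}}

\title[Asymptotic upper curvature and invariant continua]{Asymptotic upper curvature of Thurston maps and the entropy of invariant continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yin attached an asymptotic upper curvature $K_u(f)$ to each expanding Thurston map $f$ and bounded it from below in terms of entropy. We replace this bound by an exact formula. If $f$ has a hyperbolic orbifold and no periodic critical points, then $\sqrt{-K_u(f)}$ is the infimum of the entropies of the periodic continua of $f$. As a consequence, $K_u(f)$ is computable. We also prove that the curvature bound $K_u(f)$ is attained, by a visual metric with the largest possible expansion factor, unless this factor comes from the degree of a periodic curve. In particular it is attained whenever the factor is not a root of an integer.
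\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
A rational map of the Riemann sphere is \emph{postcritically finite} if the forward orbits of its critical values form a finite set, its \emph{postcritical set}. Such a map is largely governed by its topology. Thurston therefore studied all branched coverings $f\colon\S^2\to\S^2$ of degree at least two whose postcritical set $\post(f)$ is finite \cite{DH}; these are the \emph{Thurston maps}. Draw a Jordan curve $\cC$ through $\post(f)$. The closures of the components of $\S^2\setminus f^{-n}(\cC)$ are the \emph{$n$-tiles}, and $f$ is \emph{expanding} if their diameters tend to zero as $n\to\infty$. The theory of these maps is developed by Bonk and Meyer in \cite{BM}.

A \emph{visual metric} with \emph{expansion factor} $\Lambda>1$ is, roughly, a metric in which the $n$-tiles have size $\Lambda^{-n}$. The supremum of the possible factors is the \emph{combinatorial expansion factor}
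\[
\Lambda_0=\lim_{n\to\infty}D_n^{1/n},
\]
where $D_n$ is the least number of $n$-tiles whose union is connected and joins opposite sides of $\cC$.

Yin \cite{Y2} showed that this number is a curvature. She took the tiles of all levels as the vertices of a Gromov hyperbolic \emph{tile graph} with boundary $\S^2$. Following Bonk and Foertsch \cite{BF}, a hyperbolic space is an \emph{AC$_u(\kappa)$-space} if its Gromov products satisfy
\[
(x_0,x_n)_p\geq\min_{1\leq i\leq n}(x_{i-1},x_i)_p-\frac{\log n}{\sqrt{-\kappa}}-c
\]
for all finite sequences $x_0,\dots,x_n$, with a fixed $c$. The \emph{asymptotic upper curvature} $K_u(f)$ is the infimum of the $\kappa<0$ for which the tile graph has this property. By \cite{Y2} and \cite{BF},
\begin{equation}\label{ku}
K_u(f)=-\log^2\Lambda_0,
\end{equation}
and the infimum is attained if there is a visual metric with expansion factor $\Lambda_0$. The main theorem of \cite{Y2} is the inequality $K_u(f)\geq-\frac14\htop(f)^2$. It comes with a rigidity statement: among maps without periodic critical points, the tile graph satisfies the AC$_u$ condition with this constant exactly for the conjugates of Latt\`es maps.

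Two questions remain for all other maps. What is $K_u(f)$, and is the bound attained? For Latt\`es-type maps, which are quotients of affine torus maps, $\Lambda_0$ is the smallest modulus of an eigenvalue \cite{Y1}, and an example with a shear shows that the supremum $\Lambda_0$ need not be attained \cite[Example 16.8]{BM}. We know of no general result beyond this class.

Throughout the paper, \emph{$f$ is an expanding Thurston map without periodic critical points whose orbifold is hyperbolic}. The last condition excludes only maps that are equivalent to Latt\`es-type maps. A \emph{periodic continuum} is a compact connected set $K\subseteq\S^2$ with more than one point such that $f^n(K)\subseteq K$ for some $n\geq1$. Its entropy is $h(f,K)=\htop(f^n|_K)/n$. Our first result is the following (see Theorem~\ref{entropy}).

\begin{thm}\label{mainA}
We have
\[
K_u(f)=-\Big(\inf_K h(f,K)\Big)^2,
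\]
where $K$ ranges over the periodic continua of $f$. It suffices to use continuous images of finite graphs.
\end{thm}

The numbers $D_n$ provide lower bounds for $\Lambda_0$. The continua in the proof are described by finite algebraic data, and so provide the missing upper bounds.

\begin{cor}\label{compute}
There is an algorithm that computes $K_u(f)$ and $\Lambda_0$ to any prescribed accuracy from a two-tile subdivision rule for an iterate of $f$.
\end{cor}

A simple closed curve $\gamma\subset\S^2\setminus\post(f)$ is \emph{essential} if each of its sides contains at least two postcritical points. It is \emph{periodic} if, in addition, some component of some $f^{-n}(\gamma)$ is homotopic to $\gamma$ in $\S^2\setminus\post(f)$. The degree of $f^n$ on this component is at least $\Lambda_0^n$. We call $\gamma$ \emph{extremal} if equality holds for some such component. Our second result says that these curves are the only possible obstacle to attaining the curvature bound (see Theorem~\ref{attained}).

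\begin{thm}\label{mainB}
If $f$ has no extremal curve, then there is a visual metric with expansion factor $\Lambda_0$, the tile graph is an AC$_u(K_u(f))$-space, and $D_n\asymp\Lambda_0^n$. In particular, this holds whenever no power $\Lambda_0^n$, $n\geq1$, is an integer.
\end{thm}

\begin{cor}\label{geodesic}
If $f$ has no periodic curve, for instance if $\#\post(f)=3$, then there is a geodesic visual metric in which $f$ multiplies the length of every path by exactly $\Lambda_0$.
\end{cor}

The difficulty in both theorems is that the directions of least expansion need not close up. For a Latt\`es-type map they can form an irrational foliation, and then Theorem~\ref{mainA} is false. We use Thurston's pullback map on Teichm\"uller space to exclude such behavior for a hyperbolic orbifold (Theorem~\ref{lamination}). In the absence of an extremal curve, the most slowly growing paths must then cross each other, and their crossings produce the networks from which both theorems are proved.

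Several ingredients come from earlier work. Metrics defined by chains of tiles appear in \cite{BM} and \cite{Y1}. Lemma~\ref{markov} is a case of homotopy shadowing \cite{IS}. Lemma~\ref{finite} is a theorem of Pilgrim \cite{P2}, whose argument we repeat with extra marked points. The estimate \eqref{loss} is a form of an inequality of Kahn and Park \cite{KP}. They also obtain a result towards the finite curve attractor conjecture that rules out recurrent foliations, whereas we have to treat divergent ones as well.

In the Sullivan dictionary, Yin's theorem stands opposite the entropy rigidity theorem of Hamenst\"adt \cite{H}. Theorem~\ref{mainA} may be placed opposite the fact that Lyapunov exponents of a geodesic flow in negative curvature are approximated along closed geodesics \cite{K}. It is also similar in form to the Berger--Wang formula for the joint spectral radius \cite{BW}. We do not decide whether $\Lambda_0$ is always algebraic, nor which maps with an extremal curve attain the bound.

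\section{Expanding Thurston Maps and Tile Chains}
\noindent
In this section we fix notation and recall the facts that we need. Put $P=\post(f)$. The letters $c$ and $C$ denote positive constants that may change from line to line. The following statements can be found in \cite[Chapters 5, 8, 15, 16 and 18]{BM}.

\begin{enumerate}
\item[(F1)] Visual metrics with expansion factor $\Lambda$ exist for $1<\Lambda<\Lambda_0$ and do not exist for $\Lambda>\Lambda_0$. A metric is visual with factor $\Lambda$ if and only if $n$-tiles and $n$-edges have diameter $\asymp\Lambda^{-n}$ and disjoint $n$-cells have distance at least $c\Lambda^{-n}$.
\item[(F2)] If a connected set meets two disjoint $n$-cells, then its image under $f^n$ joins opposite sides of $\cC$.
\item[(F3)] Every sufficiently high iterate of $f$ has an invariant Jordan curve containing $P$. If $f(\cC)\subseteq\cC$, then $D_n-1$ is supermultiplicative. For any $\cC$ we have $D_n=O(\Lambda_0^n)$.
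\item[(F4)] The number of $n$-tiles containing a given point is bounded independently of $n$ and of the point.
\end{enumerate}

Let $\Theta\colon\H\to\S^2$ be the universal covering of the orbifold of $f$, whose cone points are the points of $P$. The deck group $G$ is a cocompact Fuchsian group. We write $\varrho$ for the hyperbolic distance, and balls refer to $\varrho$ unless we say otherwise.

A \emph{branch of level $n$} is a continuous map $B\colon\H\to\H$ with $f^n\circ\Theta\circ B=\Theta$. We recall its standard properties (see \cite[Appendix A]{BM} and \cite{N}). The map $\Theta\circ B$ is the universal covering of the orbifold structure pulled back by $f^n$. Its deck group $G_B$ has finite index in $G$, and there is a surjective homomorphism $\phi_B\colon G_B\to G$ with
\[
B\circ g=\phi_B(g)\circ B.
\]
The map $B$ is a surjective branched covering, and its fibers are the orbits of $\ker\phi_B$. We fix a branch $A$ of level one and put $\phi=\phi_A$. The branches of level $n$ are the maps $A^n\circ g$ with $g\in G$. A path $\sigma'$ with $B\circ\sigma'=\sigma$ is a \emph{lift} of $\sigma$. Note that on the sphere, lifting corresponds to applying $f^n$.

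A closed curve $\gamma$ in $\S^2\setminus P$ determines a conjugacy class in $G$, which is hyperbolic if $\gamma$ is simple and essential. The \emph{axes of $\gamma$} are the axes of the elements of this class. The \emph{pullbacks} of $\gamma$ under $f^n$ are the closed curves that cover $\gamma$ under $f^n$, and $f^{*n}\gamma$ denotes their collection, with multiplicities. In $G$, a pullback of degree $m$ is $\phi_B(\gamma^m)$, where $B$ has level $n$ and $m\geq1$ is least with $\gamma^m\in G_B$. A \emph{multicurve} $\Gamma$ is a set of disjoint, pairwise non-homotopic, essential simple closed curves, considered up to homotopy. The essential pullbacks of its curves form a multicurve $f^{*n}\Gamma$. We call $\Gamma$ \emph{completely invariant} if $f^*\Gamma=\Gamma$.

The $n$-tiles of $\S^2$ induce $n$-tiles of $\H$. A \emph{chain}, in $\S^2$ or in $\H$, is a sequence of tiles of arbitrary levels in which consecutive tiles meet. We also use the word for the union of these tiles. For $\Lambda>1$, an $n$-tile has \emph{cost} $\Lambda^{-n}$, and the cost of a chain is the sum of the costs of its tiles. Let $d_\Lambda(x,y)$ be the infimal cost of a finite chain joining $x,y\in\H$.

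A branch of level $n$ maps chains to chains and multiplies their cost by $\Lambda^{-n}$. Conversely, a chain all of whose tiles have level at least $n$ can be lifted from any point over its initial point, and the lift costs $\Lambda^n$ times as much.

Fix $\delta>0$ so small that every connected subset of $\H$ whose projection joins opposite sides of $\cC$ contains two points at distance $\delta$ or more. Define
\[
\eps(\Lambda)=\inf\{d_\Lambda(x,y):\varrho(x,y)\geq\delta\}.
\]

\begin{lem}\label{chains}
There is a visual metric with expansion factor $\Lambda$ if and only if $\eps(\Lambda)>0$. In this case the following hold.
\begin{enumerate}
\item The infimal cost of chains in $\S^2$ is such a metric, and $d_\Lambda$ is a proper metric that induces the topology of $\H$.
\item A chain of cost $s$ in $\H$ is covered by $C(1+s/\eps(\Lambda))$ unit balls. Also $d_\Lambda\leq C(1+\varrho)$. Here $C$ is independent of $\Lambda$.
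\item There is $C_\Lambda$ with the following property, where diameters refer to $d_\Lambda$. If $B$ has level $n$, the set $E\subset\H$ is connected, and $\diam B(E)\leq\Lambda^{-n}/C_\Lambda$, then $\diam E\leq C_\Lambda\Lambda^n\diam B(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
A chain containing two points at distance at least $\delta$ projects to a set whose diameter is bounded below. So a visual metric with factor $\Lambda$ forces $\eps(\Lambda)>0$. Assume from now on that $\eps(\Lambda)>0$.

For (2), cut the chain into consecutive subchains, ending each one as soon as it contains two points at distance at least $\delta$. These subchains have bounded diameter, and all but the last cost at least $\eps(\Lambda)$. The second inequality follows by using $0$-tiles.

For (1), consider a chain in $\S^2$ that meets two disjoint $n$-cells and costs less than $\Lambda^{-n}$. Its tiles have level greater than $n$, so $f^n$ maps it to a chain. This chain joins opposite sides by (F2), and it is the projection of a chain in $\H$. Hence the original chain costs at least $\eps(\Lambda)\Lambda^{-n}$. An $n$-tile is itself a chain of cost $\Lambda^{-n}$, so (F1) shows that the infimal cost is a visual metric. The assertion about $d_\Lambda$ follows from this and (2).

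For (3), put $r=\diam B(E)$ and pick $x\in E$. By lifting chains, we see that $E$ is covered by the $d_\Lambda$-balls of radius $2\Lambda^nr$ about the points of the orbit $Gx$. There is $N$ such that a $d_\Lambda$-ball of radius one contains at most $N$ points of any orbit. Since $E$ is connected, it meets at most $N$ of the covering balls when $\Lambda^nr$ is small.
\end{proof}

\section{Invariant Continua}
\noindent
In this section we prove the easy inequality in Theorem~\ref{mainA}, and we describe a construction of periodic continua.

\begin{lem}\label{lower}
Every periodic continuum $K$ satisfies $h(f,K)\geq\log\Lambda_0$.
\end{lem}

\begin{proof}
By (F3), choose $n$ such that $F=f^n$ maps both $K$ and some Jordan curve containing $P$ into themselves. Nested sequences of tiles for this curve code $F$ by a subshift of finite type. The coding map is finite-to-one by (F4). By Bowen's inequality \cite[Theorem 17]{Bow}, $\htop(F|_K)$ equals the entropy of the shift on the preimage of $K$. This is the growth rate in $j$ of the number of $nj$-tiles that meet $K$. For $\Lambda<\Lambda_0$ this number is at least $c\Lambda^{nj}$, because $K$ is connected and has positive diameter in a visual metric with factor $\Lambda$.
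\end{proof}

\begin{de}
A \emph{Markov system of level $n$ and length $m$} consists of a branch $B$ of level $n$, elements $h_1,\dots,h_r$ that generate an infinite subgroup of $G$, and words $w_1,\dots,w_r$ of length at most $m$ in the $h_i^{\pm1}$, such that $w_i\in G_B$ and $\phi_B(w_i)=h_i$ for all $i$.
\end{de}

\begin{lem}\label{markov}
A Markov system of level $n$ and length $m$ yields a periodic continuum $K$ that is a continuous image of a finite graph and satisfies $f^n(K)\subseteq K$ and $\htop(f^n|_K)\leq\log m$. In particular $m\geq\Lambda_0^n$.
\end{lem}

\begin{proof}
Let $R$ be a rose with $r$ petals, and let $W\colon R\to R$ map the $i$-th petal along $w_i$ at constant speed. Then $\htop(W)\leq\log m$. Let $\widetilde R$ be the universal cover of $R$, and let $\widetilde W$ be the lift of $W$ fixing a base vertex.

Consider the continuous maps $\psi\colon\widetilde R\to\H$ that are equivariant for the homomorphism $\pi_1(R)\to G$ given by the $h_i$. For $\Lambda<\Lambda_0$ they form a complete metric space under the uniform $d_\Lambda$-distance. The relations $\phi_B(w_i)=h_i$ show that $\psi\mapsto B\circ\psi\circ\widetilde W$ maps this space to itself, and it is a contraction.

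Let $\psi$ be the fixed point. Then $\Theta\circ\psi$ descends to a map $R\to\S^2$ that semiconjugates $W$ to $f^n$. Its image $K$ is not a point, because $\psi(\widetilde R)$ is connected and contains an infinite orbit. The last assertion follows from Lemma~\ref{lower}.
\end{proof}

A periodic curve $\gamma$ of degree $m$ under $f^n$ gives a Markov system with $h_1=\gamma$ and $w_1=\gamma^{\pm m}$. Hence $m\geq\Lambda_0^n$, as claimed in the introduction. The absence of extremal curves will be used in the following form.

\begin{lem}\label{slack}
Suppose that $f$ has no extremal curve, and let $\Gamma$ be a multicurve with $f^{*p}\Gamma\subseteq\Gamma$. Then there are $\Lambda_+>\Lambda_0$ and $C$ such that
\[
\varrho(A^nu,A^nv)\leq C\Lambda_+^{-n}\varrho(u,v)+C_{n,R}
\]
whenever $p$ divides $n$ and $u,v$ lie within distance $R$ of the same axis of a curve in $\Gamma$.
\end{lem}

\begin{proof}
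Form the finite directed graph with vertex set $\Gamma$ that has one edge for each essential pullback under $f^p$, labeled by its degree. Along a cycle with $q$ edges, the product of the labels is greater than $\Lambda_0^{pq}$. There are finitely many simple cycles. Hence there is $\Lambda_+>\Lambda_0$ such that all essential pullbacks under $f^n$ have degree at least $c\Lambda_+^n$.

Let $\ell$ be the axis of an element $\gamma$ representing a curve of $\Gamma$, and let $m$ be least with $\gamma^m\in G_{A^n}$. The map $A^n|_\ell$ intertwines $\gamma^m$ with the corresponding pullback. Either this pullback has finite order, and $A^n(\ell)$ is bounded, or it lies in $\Gamma$ and $m\geq c\Lambda_+^n$. This gives the estimate. The additive constant is uniform because the axes form finitely many $G_{A^n}$-orbits.
\end{proof}

\section{Invariant Laminations}
\noindent
In this section we show that a measured lamination which survives under pullback must be a multicurve.

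We begin with a \emph{marked} Thurston map $(g,Q)$. Here $Q\supseteq\post(g)$ is a finite set with $g(Q)\subseteq Q$ and $\#Q\geq4$, and curves and intersection numbers refer to $\S^2\setminus Q$. The \emph{Thurston matrix} of a multicurve has as its $(\gamma',\gamma)$-entry the sum of the reciprocal degrees of the pullbacks of $\gamma$ homotopic to $\gamma'$. The multicurve is an \emph{obstruction} if this matrix has spectral radius at least one.

We call $(g,Q)$ \emph{rigid} if it has no obstruction and the orbifold of $g$ does not have signature $(2,2,2,2)$. Let $\sigma$ be Thurston's pullback map on the Teichm\"uller space $\cT$ of $(\S^2,Q)$. For rigid maps we use the following parts of Thurston's theory \cite{DH,BCT}.
\begin{enumerate}
\item[(T1)] The map $\sigma$ has exactly one fixed point, so $(g,Q)$ is equivalent to a marked rational map. Its iterates are rigid. Up to conjugacy, there are finitely many rigid marked rational maps with given degree and given $\#Q$.
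\item[(T2)] The map $\sigma$ does not increase the Teichm\"uller distance $d_\cT$. There is $N$ such that $\|D\sigma^N\|$ is bounded by a constant less than one above each compact subset of moduli space.
\item[(T3)] If essential simple curves on $\sigma(\tau_k)$ have hyperbolic lengths tending to zero, then they are eventually pullbacks of essential simple curves on $\tau_k$ whose lengths tend to zero.
\end{enumerate}

Let $\Gamma$ be a completely invariant multicurve. Collapsing the boundary curves of the components of $\S^2\setminus\Gamma$ to marked points gives the \emph{small spheres}. The map $g$ induces branched coverings between them, and \emph{first return maps} on the periodic ones \cite{P1}. The map $\sigma$ induces a self-map of the product $\cT_\Gamma$ of their Teichm\"uller spaces \cite{S}. If $\Gamma\neq\emptyset$, every periodic small sphere has a periodic boundary curve. So if all periodic curves have degree greater than one, every first return map has a periodic critical point.

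\begin{lem}[Pilgrim]\label{finite}
A rigid marked Thurston map has only finitely many completely invariant multicurves.
\end{lem}

\begin{proof}
Suppose that $\Gamma_1,\Gamma_2,\dots$ are distinct, nonempty and completely invariant. We pass to subsequences freely. There are pure mapping classes $h_k$ that send $\Gamma_k$ to one multicurve $\Gamma$. This multicurve is completely invariant for $g_k=h_kgh_k^{-1}$.

A periodic curve of degree one would give an obstruction for an iterate, and so would an obstruction for a first return map. Thus the first return maps of $g_k$ are rigid or have at most three marked points. By (T1), $g_k$ has a fixed point $x_k\in\cT_\Gamma$, where the structures on the non-periodic small spheres are obtained by pulling back. By (T1) again, the $x_k$ have finitely many images in moduli space. After changing $h_k$ by elements of the stabilizer of $\Gamma$, we may assume that $x_k=x$ for all $k$.

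The pure mapping classes that lift under $g$ to pure mapping classes form a subgroup of finite index. So we may assume that $g_k$ is isotopic to $g_1b_k$ with $b_k$ pure. Since $\Gamma$ is completely invariant for both $g_1$ and $g_k$, the class $b_k$ preserves $\Gamma$. Since both maps fix $x$, so does $b_k$. Pure mapping class groups of spheres act freely on Teichm\"uller space. Hence $b_k$ is a multitwist $T^{v_k}$ about $\Gamma$, with $v_k\in\Z^\Gamma$.

Let $M$ be the Thurston matrix of $\Gamma$ for $g_1$, and let $e$ be a common multiple of the degrees of all pullbacks of its curves. Conjugation by $T^{ew}$ turns $g_1T^v$ into $g_1T^{v+e(M-I)w}$. The lattice $e(M-I)\Z^\Gamma$ has finite index, as $M$ has spectral radius less than one. Therefore two maps $g_k$ and $g_l$ with $k\neq l$ are conjugate, up to isotopy, by a multitwist $T^w$. Then $h_l^{-1}T^wh_k$ commutes with $g$ up to isotopy. It fixes the unique fixed point of $\sigma$, so it is trivial. This gives $\Gamma_k=\Gamma_l$, a contradiction.
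\end{proof}

\begin{pro}\label{ray}
Let $(g,Q)$ be rigid, and let $\mu$ be a nonzero measured foliation on $\S^2\setminus Q$. Suppose that for each $n$ there is $C_n$ such that
\[
i(\beta,\mu)\leq C_n\,i(g^n\circ\beta,\mu)
\]
for all simple closed curves $\beta\subset\S^2\setminus g^{-n}(Q)$. Then there is a nonempty completely invariant multicurve $\Gamma$ with $i(\Gamma,\mu)=0$.
\end{pro}

\begin{proof}
After scaling $\mu$, let $(\tau_t)_{t\geq0}$ be a Teichm\"uller ray whose unit area quadratic differentials $q_t$ have the foliations $e^t\mu$ and $e^{-t}\mu'$. For a closed curve $\gamma$ put
\[
\omega_t(\gamma)=e^ti(\gamma,\mu)+e^{-t}i(\gamma,\mu').
\]
Up to a factor $\sqrt2$, this is the infimal $q_t$-length in the homotopy class of $\gamma$.

Let $\beta$ be as in the statement. The identity of $\S^2$ is homotopic relative to $Q$ to a Lipschitz map from the flat metric of $(g^n)^*q_0$ to that of $q_0$. So $\omega_0(\beta)\leq C_n\omega_0(g^n\circ\beta)$. We use this for the term with $\mu'$ and the hypothesis for the term with $\mu$. For all $t\geq0$ we get
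\begin{equation}\label{omega}
\omega_t(\beta)\leq C_n\,\omega_t(g^n\circ\beta).
\end{equation}

\emph{Step 1: the images of the ray leave every compact subset of moduli space.}
The flat metric of $(g^n)^*q_t$ on $\sigma^n(\tau_t)$ has area $\deg(g)^n$, and it gives $\beta$ length at least $e^ti(\beta,\mu)/C_n$. Thus the extremal lengths on $\sigma^n(\tau_t)$ satisfy $i(\beta,\mu)^2\leq C_ne^{-2t}\Ext(\beta)$. Recall that $\Ext(\mu)=\sup_\beta i(\beta,\mu)^2/\Ext(\beta)$ \cite{GM}. Hence $\mu$ has extremal length at most $C_ne^{-2t}$ on $\sigma^n(\tau_t)$, and so
\begin{equation}\label{loss}
d_\cT(\sigma^n(\tau_0),\sigma^n(\tau_t))\geq t-C_n.
\end{equation}

Fix any $b\geq1$. Suppose that $\sigma^b(\tau_t)$ lies above one compact set for arbitrarily large $t$. By (T2), the path $t\mapsto\sigma^{b+N}(\tau_t)$ then has speed at most one everywhere, and speed at most $1-c$ on infinitely many disjoint unit intervals. This contradicts \eqref{loss}. Hence the shortest geodesic on $\sigma^b(\tau_t)$ has length tending to zero. By (T3), there are essential simple curves $\gamma_t$ that have an essential pullback under $g^b$ and whose extremal length on $\tau_t$ tends to zero. In particular $\omega_t(\gamma_t)\to0$.

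\emph{Step 2: short invariant multicurves.}
We consider the subsurfaces filled by sets of essential simple curves, up to isotopy. Annular components and the empty subsurface are allowed. Choose $b$ larger than the length of any strictly increasing sequence of such subsurfaces. Let $Z(r)$ be the subsurface filled by all essential simple curves with $\omega_t\leq r$. At most $b$ of these curves suffice to fill it. For a subsurface $Z$, let $g^*Z$ be the subsurface filled by the essential simple curves in $g^{-1}(Z)$.

We claim that $g^*Z(r)\subseteq Z(C_1r)$, with $C_1\geq1$ independent of $t$ and $r$. Represent the filling curves by a graph of $q_t$-length $O(r)$. Its preimage is a graph of length $O(r)$ for $g^*q_t$. The subsurface $g^*Z(r)$ lies in the subsurface filled by the simple curves that run at most twice along each edge of this preimage. Now \eqref{omega} proves the claim.

By the choice of $b$, there is $r=C_1^j\omega_t(\gamma_t)$ with $0\leq j\leq b$ such that $Z(r)=Z(C_1r)$. Put $Z=Z(r)$, so that $g^*Z\subseteq Z$. For large $t$, the subsurface $Z$ is proper. Otherwise curves of total length $O(r)$ would cut a flat surface of area one into discs with at most one marked point each, contrary to the isoperimetric inequality.

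The decreasing sequence $(g^*)^jZ$ is constant for $j\geq b$. Its limit $Z'$ contains a pullback of $\gamma_t$, so it is nonempty. For any subsurface $Y$, the essential boundary curves of $g^*Y$ are exactly the essential pullbacks of the boundary curves of $Y$. Hence the essential boundary curves of $Z'$ form a nonempty completely invariant multicurve $\Gamma_t$. Its curves are pullbacks under $g^b$ of boundary curves of $Z$, and the latter have $\omega_t=O(r)$. So $\omega_t(\Gamma_t)\to0$ by \eqref{omega}.

By Lemma~\ref{finite}, $\Gamma_t$ equals one multicurve $\Gamma$ for arbitrarily large $t$. Then $i(\Gamma,\mu)\leq e^{-t}\omega_t(\Gamma)\to0$.
\end{proof}

We return to $f$. A \emph{geodesic current} is a finite measure on the unit tangent bundle of $\H/G$ that is invariant under the geodesic flow and under reversal. Closed curves define currents, with elements of finite order giving zero. The intersection number of currents is bilinear and continuous, and the currents with $i(\nu,\nu)=0$ are the measured laminations \cite{Bon}; for orbifolds one passes to a torsion-free subgroup of finite index. These laminations correspond to the measured laminations of $\S^2\setminus P$, with the same intersection numbers with simple curves. For other closed curves, the intersection number in the orbifold is at most the one in $\S^2\setminus P$.

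\begin{thm}\label{lamination}
Suppose that $f$ has no extremal curve. Let $\nu$ be a measured lamination such that, for all closed curves $\gamma$ and all $n$,
\[
i(f^{*n}\gamma,\nu)\leq C_n\,i(\gamma,\nu)\qquad\text{and}\qquad i(f^{*n}\gamma,\nu)\leq C_\gamma\Lambda_0^n.
\]
Then $\nu$ is supported on a multicurve that is completely invariant under an iterate of $f$.
\end{thm}

\begin{proof}
Consider the multicurves $\Gamma$, possibly empty, with $i(\Gamma,\nu)=0$ and $\Gamma\subseteq f^{*p}\Gamma$ for some $p\geq1$. Choose one with as many curves as possible. By the first hypothesis, $f^{*p}\Gamma$ has the same two properties. So $\Gamma$ is completely invariant under $F=f^p$.

Suppose that $\nu$ is not supported on $\Gamma$. Then it induces a nonzero lamination on some small sphere. This means that some simple curve in the corresponding component of $\S^2\setminus\Gamma$ has positive intersection number with $\nu$. By the first hypothesis, so does its image under $F$, where we take a representative in the corresponding component of $\S^2\setminus F^{-1}(\Gamma)$. Thus $\nu$ is also nonzero on the image small sphere. It follows that $\nu$ induces a lamination $\mu\neq0$ on a periodic small sphere. We replace $p$ by a multiple so that this sphere is fixed, and let $(g,Q)$ be its first return map.

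If $\Gamma=\emptyset$, then $g=F$ has a hyperbolic orbifold. Otherwise $g$ has a periodic critical point, since periodic curves of $f$ have degree greater than one. In both cases $g$ is a Thurston map whose signature is not $(2,2,2,2)$. A curve $\beta$ as in Proposition~\ref{ray} is a pullback of degree one of $F^n\circ\beta$. So the first hypothesis shows that $\mu$ satisfies the assumption of that proposition. If $g$ is rigid, we obtain a multicurve that can be added to $\Gamma$, contrary to maximality.

Therefore $g$ has an obstruction $\Gamma'$, and we may take its Thurston matrix $M$ to be irreducible. Then $\Gamma'\subseteq g^*\Gamma'$, and maximality gives $i(\Gamma',\nu)>0$. Let $M_0$ be the matrix that counts the same pullbacks as $M$, each with weight one, and let $\lambda$ be its spectral radius. Each curve of $\Gamma'$ occurs at least $c\lambda^n$ times among the pullbacks of $\Gamma'$ under $F^n$. The second hypothesis therefore gives $\lambda\leq\Lambda_0^p$.

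As in the proof of Lemma~\ref{slack}, there is $\Lambda_+>\Lambda_0$ such that the pullbacks counted by $M_0^n$ have degree at least $c\Lambda_+^{pn}$. So the spectral radius of $M$ is at most $\lambda/\Lambda_+^p<1$. This is a contradiction.
\end{proof}

\section{Paths of Slow Growth}
\noindent
In this section we show that paths whose lifts grow at the minimal rate must cross their own translates. A subgroup of $G$ is \emph{elementary} if it is finite or virtually cyclic.

\begin{pro}\label{crossing}
Suppose that $f$ has no extremal curve. Let $x_j,y_j\in\H$, $j\geq0$, satisfy
\[
Ax_{j+1}=x_j,\quad Ay_{j+1}=y_j,\quad \varrho(x_0,y_0)\geq\delta,\quad\varrho(x_j,y_j)\leq C_0\Lambda_0^j.
\]
Call a compact path connected set a \emph{$j$-connector} if it comes within distance one of both $x_j$ and $y_j$ and is covered by $C_0\Lambda_0^j$ unit balls. Then there are $k$ and $l$ with the following property. For every $k$-connector $\alpha$ and every $l$-connector $\alpha'$, put
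\[
E=\{g\in G:\alpha\cap g\alpha'\neq\emptyset\}.
\]
Then $EE^{-1}$ generates a non-elementary group.
\end{pro}

\begin{proof}
Let $s_j$ be the geodesic segment from $x_j$ to $y_j$, and let $L_j$ be its length. For $\Lambda<\Lambda_0$ we have $\eps(\Lambda)\leq d_\Lambda(x_0,y_0)\leq C\Lambda^{-j}(1+L_j)$. Hence
\begin{equation}\label{square}
\Lambda_0^j=o(L_j^2).
\end{equation}
Since $L_j/\Lambda_0^j$ is bounded, there are arbitrarily large $j$ with $L_{j+n}\leq2\Lambda_0^nL_j$ for all $n\geq0$. From now on $j$ tends to infinity through such values.

\emph{Step 1: limit currents.}
Regard arclength on $s_{j+n}$, divided by $L_j$, as a symmetric measure on the unit tangent bundle of $\H/G$. Along a subsequence, these measures converge for every $n$ to a current $\mu_n$. Its mass is at most $2\Lambda_0^n$, and $\mu_0$ has mass one.

Let $\gamma\in G$ be hyperbolic. To each coset $g\langle\gamma\rangle$ we attach the $g$-translate of the axis of $\gamma$. Let $N(\gamma,j)$ count the cosets whose axis separates $x_j$ from $y_j$. The points $x_j$ and $y_j$ are within bounded distance of the endpoints of one period of a closed geodesic. So the continuity of the intersection number gives $N(\gamma,j+n)/L_j\to i(\gamma,\mu_n)$.

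The orbits of $G_{A^n}$ on $G/\langle\gamma\rangle$ correspond to the pullbacks $\gamma'$ of $\gamma$, and $\phi_{A^n}$ maps the orbit belonging to $\gamma'$ onto $G/\langle\gamma'\rangle$. Suppose that $\gamma'$ is hyperbolic, and let $\ell$ be an axis from its orbit. The curve $A^n(\ell)$ stays within bounded distance of the corresponding axis $\ell'$ of $\gamma'$, and has the same ends.

If $\ell'$ separates $x_j$ from $y_j$ and is far from both, then the path $A^n(s_{j+n})$ meets $A^n(\ell)$. Hence $s_{j+n}$ meets a translate of $\ell$ by $\ker\phi_{A^n}$. Different cosets for the various $\gamma'$ give different cosets for $\gamma$ in this way. Only boundedly many axes pass near the endpoints. Therefore $\sum_{\gamma'}N(\gamma',j)\leq N(\gamma,j+n)+C_{\gamma,n}$ for every $j$, and so
\begin{equation}\label{walls}
i(f^{*n}\gamma,\mu_a)\leq i(\gamma,\mu_{a+n})\qquad\text{for all }a,n\geq0.
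\end{equation}

\emph{Step 2: two of the limit currents intersect.}
Put $\nu=\sum_a(2\Lambda_0)^{-a}\mu_a$. By \eqref{walls} and the bounds on the masses, $\nu$ satisfies both inequalities in Theorem~\ref{lamination}. Suppose that $i(\nu,\nu)=0$. Then all the $\mu_n$ are supported on a multicurve $\Gamma$ with $f^{*p}\Gamma=\Gamma$.

Fix a multiple $n$ of $p$ and a number $T>1$, and cut $s_{j+n}$ into pieces of length $T$. All but $o(L_j)$ of the pieces lie within distance one of an axis of $\Gamma$. We apply Lemma~\ref{slack} to the endpoints of these pieces. The remaining pieces have images of bounded diameter under $A^n$. Summing, we get
\[
L_j\leq\big(C\Lambda_+^{-n}+C_n/T\big)\,2\Lambda_0^nL_j+o(L_j).
\]
This is impossible if we choose first $n$ and then $T$ large. Hence $i(\mu_a,\mu_b)>0$ for some $a$ and $b$.

\emph{Step 3: from crossing geodesics to crossing connectors.}
Put $k=j+a$, $l=j+b$ and $L=L_j$. The segments $s_k$ and $s_l$ have length $O(L)$. They pass at least $cL$ times through two small flow boxes that cross each other. So there are $c,\theta>0$ such that, for large $j$, at least $cL^2$ elements $g\in G$ have the following property: the segment $gs_l$ crosses $s_k$ at an angle at least $\theta$, in a point $z$ at distance at least $\theta L$ from all four endpoints.

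For such a $g$, draw the perpendiculars to the two segments at distance $\theta L/2$ from $z$. They cut off four disjoint half-planes. Let $U_1,U_2$ be those containing the endpoints of $s_k$, and $U_3,U_4$ those containing the endpoints of $gs_l$. Suppose that $\alpha$ misses $U_3\cup U_4$ and that $g\alpha'$ misses $U_1\cup U_2$. The sets $U_1\cup\alpha\cup U_2$ and $U_3\cup g\alpha'\cup U_4$ contain proper paths with linked ends. These paths must meet, and so $g\in E$.

We count the $g$ for which $\alpha$ meets $U_3\cup U_4$. A point of $U_3\cup U_4$ has distance at least $\theta L/3$ from the geodesic through $s_k$, and projects to within bounded distance of $z$. Two points at distance at least $\theta L/3$ from this geodesic, with projections at least one apart, are at least $\theta L/2$ apart. If such a point lies in $\alpha$, then by connectedness at least $cL$ unit balls are needed to cover the part of $\alpha$ within distance $\theta L/5$ of it. So the projections of these points of $\alpha$ are covered by $C\Lambda_0^k/L$ unit intervals.

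Each unit interval is met by at most $CL$ translates of $s_l$. Hence $\alpha$ meets $U_3\cup U_4$ for at most $C\Lambda_0^k$ of our elements $g$. Symmetrically, $g\alpha'$ meets $U_1\cup U_2$ for at most $C\Lambda_0^l$ of them. By \eqref{square}, at least $cL^2/2$ of our elements lie in $E$ when $j$ is large, whatever the connectors are.

Fix one such element $g_0$. All the elements $gg_0^{-1}$ move the point $g_0x_l$ by $O(L)$. An elementary subgroup of the cocompact group $G$ contains only $O(L)$ elements with this property. So a sufficiently large $j$ gives the required $k$ and $l$.
\end{proof}

\section{Curvature and Entropy}
\noindent
In this section we prove Theorem~\ref{mainA} and Corollary~\ref{compute}. We first isolate an argument that will be needed twice.

Let $X$ be either $\H$, or the set of bounded sequences in $\H$ modulo a nonprincipal ultrafilter. In both cases $G$ acts on $X$, the map $A\colon X\to X$ is surjective, and its fibers are the orbits of $\ker\phi$. An equivalence relation $\approx$ on $X$ is \emph{admissible} if it has the following properties.
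\begin{enumerate}
\item[(R1)] If $x\approx y$, then $Ax\approx Ay$ and $gx\approx gy$ for all $g\in G$.
\item[(R2)] If $Ax'\approx y$, then $y=Ay'$ for some $y'\approx x'$.
\item[(R3)] Two classes that are stabilized by hyperbolic elements with crossing axes are equal.
\end{enumerate}
We write $H_V$ for the stabilizer of a class $V$, and call $V$ \emph{large} if $H_V$ is non-elementary. In that case $\Hull(V)\subseteq\H$ denotes the convex hull of the limit set of $H_V$.

\begin{lem}\label{classes}
For an admissible relation the following hold.
\begin{enumerate}
\item Distinct large classes have hulls with disjoint interiors. There are finitely many $G$-orbits of large classes, and $H_V$ acts cocompactly on $\Hull(V)$.
\item If $V'$ is the class of a point of $A^{-1}(V)$, then $A(V')=V$ and $\phi(H_{V'}\cap G_A)=H_V$. In particular $V'$ is large if $V$ is.
\item Consider the axes of all hyperbolic elements that stabilize a class. Those among them that cross no other one are the axes of a multicurve $\Gamma$. They include the boundary lines of all hulls, and $f^*\Gamma\subseteq\Gamma$.
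\end{enumerate}
\end{lem}

\begin{proof}
(1) If the interiors of two hulls meet, the two limit sets contain linked pairs of points. Pairs of endpoints of axes are dense among pairs of limit points, so (R3) shows that the classes are equal. Thus the interiors of the quotients $\Hull(V)/H_V$, one for each orbit, embed disjointly in $\H/G$. They have finite area, so each $H_V$ is finitely generated. As $G$ has no parabolic elements, the quotients are compact. Their areas are bounded below by the Gauss--Bonnet formula, so there are finitely many.

(2) The equality $A(V')=V$ and the inclusion $\phi(H_{V'}\cap G_A)\subseteq H_V$ follow from (R1) and (R2). Let $x'\in V'$ and $h\in H_V$. There is $y'\in V'$ with $Ay'=hAx'$. Then $y'=h'x'$ for some $h'$ with $\phi(h')=h$, and $h'\in H_{V'}$.

(3) The axes in question form a $G$-invariant family without crossings, so they are the axes of a multicurve. A boundary line of $\Hull(V)$ is the axis of an element of $H_V$. It belongs to the family by (R3).

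Let $\ell$ be in the family, and suppose that $A(\ell)$ follows the axis $\ell'$ of an essential pullback. By (R1), an element with axis $\ell'$ stabilizes a class. Suppose that $\ell'$ is crossed by the axis of some $\beta$ that stabilizes a class. By (2), $\beta=\phi(\beta')$, where $\beta'$ stabilizes a class. The image under $A$ of the axis of $\beta'$ meets $A(\ell)$ and has different ends. So this axis crosses a translate of $\ell$ by $\ker\phi$, which is impossible.
\end{proof}

Fix $\Lambda_1$ with $1<\Lambda_1<\Lambda_0$. A path $\sigma\colon[0,1]\to\H$ is \emph{slow} if it is H\"older continuous for $d_{\Lambda_1}$ with exponent $\log\Lambda_1/\log\Lambda_0$. Concatenations, translates and images under $A$ of slow paths are slow. By Lemma~\ref{chains}(3), so are their lifts.

A slow path maps intervals of length $c\Lambda_0^{-n}$ to sets of $d_{\Lambda_1}$-diameter at most $\Lambda_1^{-n}/C_{\Lambda_1}$. So Lemma~\ref{chains}(3) also shows that
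\begin{equation}\label{slowlift}
\text{every lift of $\sigma$ of level $n$ is covered by $C_\sigma\Lambda_0^n$ unit balls.}
\end{equation}
Being joined by a slow path is an admissible relation on $\H$. Indeed, a class stabilized by a hyperbolic element contains a proper path with the same ends as its axis, and this gives (R3).

\begin{lem}\label{slow}
Suppose that $f$ has no extremal curve. Then the relation defined by slow paths has a large class $V$ such that $B(V)=V$ for some branch $B$ of level $p\geq1$.
\end{lem}

\begin{proof}
Let $D'_n$ be the least number of tiles in a chain of $n$-tiles that joins two points of $\H$ at distance at least $\delta$. We have $\eps(\Lambda)\Lambda^n\leq D'_n\leq D_n$, so $(D'_n)^{1/n}\to\Lambda_0$. For each $k$ there are therefore arbitrarily large $n$ with
\[
D'_n\leq2\Lambda_0^jD'_{n-j}\qquad\text{for }0\leq j\leq k.
\]
For otherwise $D'_n/\Lambda_0^n$ would be at least $c2^{n/k}$.

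Take such an $n$ and a shortest chain. Let $\sigma_k$ be a path that joins the two points and spends time $1/D'_n$ in each tile. If $n$ is large, a time interval of length $\Lambda_0^{-j}/4$ with $j\leq k$ involves fewer than $D'_{n-j}$ tiles. A lift of level $j$ of this subchain has diameter less than $\delta$. So the subchain itself has $d_{\Lambda_1}$-diameter at most $C\Lambda_1^{-j}$. After translating by $G$, a subsequence of the $\sigma_k$ converges to a slow path $\sigma$ whose endpoints are at least $\delta$ apart.

By \eqref{slowlift}, Proposition~\ref{crossing} applies to the endpoints of successive lifts of $\sigma$ under $A$, and these lifts are connectors. Each element of $EE^{-1}$ stabilizes the class containing $\alpha$. Hence there is a large class $V_0$.

Lemma~\ref{classes}(2) gives large classes $V_j$ with $A(V_{j+1})=V_j$. By Lemma~\ref{classes}(1), $V_{j+p}=gV_j$ for some $j$, $p\geq1$ and $g\in G$. Take $V=V_j$ and $B=A^p\circ g$.
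\end{proof}

\begin{thm}\label{entropy}
There are $p\geq1$ and $C$ such that, for every positive multiple $n$ of $p$, there is a Markov system of level $n$ and length at most $C\Lambda_0^n$. Consequently
\[
\log\Lambda_0=\inf_Kh(f,K),
\]
and the infimum is approached by continuous images of finite graphs, with error $O(1/n)$ in period $n$.
\end{thm}

\begin{proof}
An extremal curve gives such systems directly, with $C=1$. Otherwise let $V$, $B$ and $p$ be as in Lemma~\ref{slow}, and let $n=pk$. Fix generators $h_1,\dots,h_r$ of $H_V$, a point $z\in V$, and slow paths from $z$ to the points $h_iz$.

Choose $z'\in V$ with $B^kz'=z$, and lift these paths under $B^k$, starting at $z'$. The $i$-th lift ends at a point $h_i'z'$ with $\phi_{B^k}(h_i')=h_i$. It is slow, so $h_i'\in H_V$. By \eqref{slowlift}, $\varrho(z',h_i'z')\leq C\Lambda_0^n$.

The nearest point projection onto $\Hull(V)$ is $H_V$-equivariant and does not increase distances, and $H_V$ acts cocompactly on the hull. So there is $u\in H_V$ such that each $w_i=u^{-1}h_i'u$ moves a fixed base point of the hull by at most $C\Lambda_0^n$. Hence $w_i$ is a word of length at most $C\Lambda_0^n$ in the generators. With the branch $B^k\circ u$, these words form a Markov system.

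The remaining assertions follow from Lemmas~\ref{lower} and~\ref{markov}.
\end{proof}

Together with \eqref{ku}, this proves Theorem~\ref{mainA}.

\begin{proof}[Proof of Corollary~\ref{compute}]
Since $\Lambda_0(f^n)=\Lambda_0(f)^n$, we may assume that $f(\cC)\subseteq\cC$. The numbers $(D_n-1)^{1/n}$ can be computed from the subdivision rule. By (F3) they are lower bounds for $\Lambda_0$ that converge to it.

The subdivision rule also gives a presentation of $G$ and, by path lifting, the homomorphisms $\phi_B$. The word problem in $G$ is solvable, and the orders of its torsion elements are known. So we can enumerate all Markov systems, each with a word of infinite order that certifies that its group is infinite. By Lemma~\ref{markov} and Theorem~\ref{entropy}, the numbers $m^{1/n}$ are upper bounds for $\Lambda_0$ with infimum $\Lambda_0$. We run both computations until the bounds are close enough.
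\end{proof}

\begin{re}
The hypothesis on the orbifold cannot be dropped. Consider the Latt\`es-type map given by $\left(\begin{smallmatrix}4&1\\1&3\end{smallmatrix}\right)$, whose eigenvalues $1<\lambda_1<\lambda_2$ are irrational. Here $\Lambda_0=\lambda_1$ by \cite{Y1}. If the $\lambda_2$-coordinate varies along a periodic continuum, its entropy is at least $\log\lambda_2$. Otherwise the continuum contains a segment in the $\lambda_1$-direction, and then it is the whole sphere.
\end{re}

\section{Extremal Visual Metrics}
\noindent
In this section we prove Theorem~\ref{mainB} and Corollary~\ref{geodesic}. The idea is as follows. If the chain metrics degenerate as $\Lambda$ increases to $\Lambda_0$, then their cheapest chains form networks. Nearly optimal closed chains are forced to follow these networks at every scale. But a finite chain has a largest tile, and at the scale of that tile it is not cheap.

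\begin{thm}\label{attained}
If $f$ has no extremal curve, then $\eps(\Lambda_0)>0$.
\end{thm}

\begin{proof}
Suppose that $\eps(\Lambda_0)=0$. Let $\Lambda_k$ increase strictly to $\Lambda_0$, and put $d_k=d_{\Lambda_k}$ and $\eps_k=\eps(\Lambda_k)$. Then $\eps_k>0$ by Lemma~\ref{chains}, and $\eps_k\to0$. Costs refer to $\Lambda_k$, and all constants below are independent of $k$. Fix a nonprincipal ultrafilter, and say that a statement holds \emph{for most $k$} if it holds on a member of the ultrafilter.

\emph{Step 1: a large class.}
For bounded sequences $x$ and $y$, write $x\approx y$ if there is $C$ with $d_k(x_k,y_k)\leq C\eps_k$ for most $k$. Chains of cost $O(\eps_k)$ have bounded diameter, by Lemma~\ref{chains}(2). They eventually contain no $0$-tile, so they can be lifted. This gives (R1) and (R2). If a hyperbolic element stabilizes a class, the translates of such a chain follow its axis at bounded distance. Two such unions with linked ends meet within a bounded set, and this gives (R3). So $\approx$ is admissible.

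Take chains of cost at most $2\eps_k$ that lie in a bounded set and join points at distance at least $\delta$. Lift them successively under $A$, so that for each $j$ the $j$-th lifts stay bounded. These lifts exist for most $k$ and cost at most $2\Lambda_0^j\eps_k$. So they are covered by $C\Lambda_0^j$ unit balls.

Apply Proposition~\ref{crossing} to the ultralimits of their endpoints. For each $j$, the $j$-th lifts are connectors for most $k$. The set $E$ lies in a fixed finite set, so it is constant for most $k$. The elements of $EE^{-1}$ stabilize a common class, which is therefore large.

Let $\Gamma$ be the multicurve from Lemma~\ref{classes}(3), and let $\Lambda_+$ be given by Lemma~\ref{slack} with $p=1$.

\emph{Step 2: networks.}
For one class $V$ in each orbit of large classes, choose $z\in V$ and finitely many generators $h$ of $H_V$. Choose chains of cost $O(\eps_k)$ from $z_k$ to the points $hz_k$. Let the \emph{network} $\cN_V$, which depends on $k$, be the union of their $H_V$-translates. Put $\cN_{gV}=g\cN_V$. For most $k$, the networks have the following properties.
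\begin{enumerate}
\item[(N1)] The network $\cN_V$ is at bounded Hausdorff distance from $\Hull(V)$, and $d_k(u,v)\leq C\eps_k(1+\varrho(u,v))$ for $u,v\in\cN_V$.
\item[(N2)] For each large $V$ there is a large $V'$ such that $A(\cN_{V'})$ and $\cN_V$ have $d_k$-Hausdorff distance at most $C\eps_k$.
\item[(N3)] For any constant $K$ chosen in advance, distinct networks have $d_k$-distance greater than $K\eps_k$.
\item[(N4)] There is $R$ with the following property. Suppose that a chain joins $u,v\in\cN_V$, and that only its first and last tiles meet $\cN_V$. Then $\varrho(u,v)\leq R$, or $u$ and $v$ lie within distance $R$ of the same boundary line of $\Hull(V)$.
\end{enumerate}
Properties (N1) and (N2) follow from parts (1) and (2) of Lemma~\ref{classes}. If (N3) failed, we could translate two nearby points into a bounded set. Only finitely many networks meet this set, so two distinct classes would contain equivalent sequences.

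For (N4), project $u$ and $v$ to the hull and join the projections by a segment. We claim that for each $\eta>0$, the points of this segment that are far enough from its ends lie within $\eta$ of a boundary line. Otherwise, after translating by $H_V$, a sequence of such segments converges to a complete geodesic in the hull that is not a boundary line. This geodesic is crossed by the axis of an element of $H_V$. The network contains a path that follows this axis at a distance bounded independently of $k$. Eventually that path separates $u$ from $v$ and is far from both, so it meets an intermediate tile of the chain. This proves the claim. Taking $\eta$ less than half the distance between distinct boundary lines gives (N4).

\emph{Step 3: nearly optimal closed chains.}
Fix a large class $V_0$. Since $H_{V_0}$ contains elements with crossing axes, we can fix a hyperbolic $h_0\in H_{V_0}$ whose axis is not an axis of $\Gamma$. An \emph{$h$-periodic chain} is a chain $(X_a)_{a\in\Z}$ with $X_{a+r}=hX_a$ for some $r\geq1$. Its cost is the cost of one period. Let $m_k$ be the infimal cost of an $h_0$-periodic chain. Then $m_k=O(\eps_k)$.

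Choose $\Lambda'$ with $\Lambda_k<\Lambda'<\Lambda_0$. The $\Lambda'$-cost of an $h_0$-periodic chain is bounded below. So there is $J=J(k)$ such that every $h_0$-periodic chain of $\Lambda_k$-cost at most one has a tile of level at most $J$. Choose an $h_0$-periodic chain $\tau_0$ of cost at most $m_k+\eps_k\Lambda_k^{-J}$, and let $j_0\leq J$ be the least level of its tiles.

For $j\leq j_0$, successive lifting gives $h_j$-periodic chains $\tau_j$ with $A\tau_{j+1}=\tau_j$ and $\phi(h_{j+1})=h_j$. Each $h_j$ is hyperbolic. Its axis is not an axis of $\Gamma$, because $f^*\Gamma\subseteq\Gamma$. The map $A^j$ takes $h_j$-periodic chains to $h_0$-periodic chains. Hence the cost of $\tau_j$ is within $\eps_k$ of the infimum among $h_j$-periodic chains. In particular, if $\tau_j=(X_a)$, $a<b\leq a+r$, $u\in X_a$ and $v\in X_b$, then
\begin{equation}\label{optimal}
\operatorname{cost}(X_{a+1},\dots,X_{b-1})\leq d_k(u,v)+\eps_k.
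\end{equation}

We shall find a constant $C_1$ such that, for most $k$, every tile of every $\tau_j$ with $j\leq j_0$ costs at most $C_1\eps_k$. This is a contradiction, since $\tau_{j_0}$ contains a $0$-tile and $\eps_k\to0$.

\emph{Step 4: the estimate at one level.}
Suppose that we have large classes $V_0,\dots,V_j$ with $h_s\in H_{V_s}$, such that $A(\cN_{V_{s+1}})$ and $\cN_{V_s}$ are as close as in (N2). We show that every tile of $\tau_j$ costs at most $C_1\eps_k$ and is within $d_k$-distance $C_1\eps_k$ of $\cN_{V_j}$. The constant $C_1$ will depend neither on $j$ nor on the constant $K$ in (N3).

The axis of $h_j$ lies in $\Hull(V_j)$ and is not a boundary line. So it is crossed by the axis of an element of $H_{V_j}$, and $\tau_j$ meets $\cN_{V_j}$. Call the tiles that meet this network \emph{marked}. Let $X_a$ and $X_b$ be consecutive marked tiles, so that $b\leq a+r$. Let $u\in X_a$ and $v\in X_b$ be points of the network, and put $t=\varrho(u,v)$. We first bound $t$, using a large fixed integer $n$.

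If $j<n$, a period of $\tau_j$ costs at most $C\Lambda_0^n\eps_k$, and so $t\leq C_n$ by Lemma~\ref{chains}(2). Let $j\geq n$ and $t>R$. By (N4) and Lemma~\ref{slack},
\[
\varrho(A^nu,A^nv)\leq C\Lambda_+^{-n}t+C_n.
\]
The points $A^nu$ and $A^nv$ are within $d_k$-distance $Cn\eps_k$ of $\cN_{V_{j-n}}$. So (N1) gives $d_k(A^nu,A^nv)\leq\eps_k(C\Lambda_+^{-n}t+C_n)$. We apply \eqref{optimal} to $\tau_{j-n}$ and lift back. With Lemma~\ref{chains}(2) for the lower bound, this gives
\[
c\,\eps_k(t-C)\leq\operatorname{cost}(X_{a+1},\dots,X_{b-1})\leq\eps_k\big(C(\Lambda_0/\Lambda_+)^nt+C_n\big).
\]
Here $c$ and $C$ do not depend on $n$. We choose $n$ with $C(\Lambda_0/\Lambda_+)^n<c/2$. Then in all cases $t\leq R_1$ for a constant $R_1$.

By \eqref{optimal} and (N1), the tiles between two consecutive marked tiles have total cost $O(\eps_k)$. If a period contains at least two marked tiles, we apply \eqref{optimal} to the two marked neighbors of a marked tile, and see that this tile also costs $O(\eps_k)$. If a period contains just one marked tile, then $h_j$ moves a point of the network by at most $R_1$. By (N1) there is then an $h_j$-periodic chain of cost $O(\eps_k)$, so a whole period of $\tau_j$ costs $O(\eps_k)$. This proves both estimates.

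\emph{Step 5: passing to the next level.}
Let $j<j_0$, and let $V'$ be the class that (N2) associates with $V_j$. By Step 4, each tile of $\tau_j$ is within $d_k$-distance $(C_1+C)\eps_k$ of $A(\cN_{V'})$. We lift the connecting chains. It follows that each tile of $\tau_{j+1}$ is within $d_k$-distance $\Lambda_0(C_1+C)\eps_k$ of a translate of $\cN_{V'}$ by $\ker\phi$. These tiles cost at most $\Lambda_0C_1\eps_k$.

By (N3) with $K=5\Lambda_0(C_1+C)$, this translate is the same for all the tiles. Call it $\cN_{V_{j+1}}$. No other network is this close to $\tau_{j+1}$, so $h_{j+1}\in H_{V_{j+1}}$. Moreover $A(\cN_{V_{j+1}})=A(\cN_{V'})$. Thus the assumptions of Step 4 hold at level $j+1$. By induction they hold up to $j_0$, and we have reached the contradiction announced in Step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Theorem~\ref{attained} and Lemma~\ref{chains} give a visual metric with expansion factor $\Lambda_0$. By \cite{Y2} it is a visual metric on the boundary of the tile graph. By \cite[Theorem 1.5]{BF}, this graph is an AC$_u(-\log^2\Lambda_0)$-space. The metric shows that $D_n\geq c\Lambda_0^n$, and the reverse inequality is in (F3). Finally, if there is an extremal curve, then some $\Lambda_0^n$ is the degree of a covering map, hence an integer.
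\end{proof}

\begin{proof}[Proof of Corollary~\ref{geodesic}]
Let $d$ be the metric on $\S^2$ defined by chains with $\Lambda=\Lambda_0$. It is visual by Theorem~\ref{attained}. We measure the length of a path in $\H$ by the $d$-length of its projection. By the snowflake equivalence of visual metrics, slow paths have finite length.

Fix $x\in\S^2$, and let $y$ be close to $x$. Nearly optimal chains between $x$ and $y$ map under $f$ to chains. Nearly optimal chains from $f(y)$ to $f(x)$ are small, so they are images of chains from $y$ to $x$. Thus $d(f(x),f(y))=\Lambda_0d(x,y)$ for all $y$ near $x$. It follows that $f$ multiplies lengths by $\Lambda_0$, and that $A$ divides them by $\Lambda_0$. It remains to prove that the length metric induced by $d$ is at most $Cd$.

Let $V$ and $B$ be as in Lemma~\ref{slow}. We claim that $H_V=G$. If not, Lemma~\ref{classes}(1) shows that $\Hull(V)\neq\H$. Its interior then projects to a subsurface $Y$ whose boundary curves belong to the multicurve $\Gamma$ of Lemma~\ref{classes}(3). Since $f^*\Gamma\subseteq\Gamma$ and there are no periodic curves, $f^{*n}\Gamma$ is empty for all large $n$.

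Take such an $n$ divisible by $p$. By Lemma~\ref{classes}(2), some component $Y'$ of $f^{-n}(Y)$ has a fundamental group whose image in $G$ is $H_V$. Each boundary curve of $Y'$ bounds a disc with at most one point of $P$. This disc lies outside $Y'$, since $H_V$ is infinite. But then the image is all of $G$. This proves the claim.

Hence there is a connected set $\cN\subset\H$ that is the union of the $G$-translates of finitely many slow paths. Points of $\cN$ at bounded distance are joined by paths of bounded length. The set $A(\cN)$ is also connected and $G$-invariant. Both sets contain paths that follow any given axis, so they meet. By cocompactness, every point of $\H$ is at bounded distance from $\cN\cap A(\cN)$.

Given $x_0\in\H$, choose $x_n$ with $Ax_{n+1}=x_n$, and choose $w_n\in\cN\cap A(\cN)$ at bounded distance from $x_n$. The whole fiber of $A$ over $w_n$ lies in $\cN$, and it has a point at bounded distance from $x_{n+1}$. This point is joined to $w_{n+1}$ by a path of bounded length. So $A^nw_n$ and $A^{n+1}w_{n+1}$ are joined by a path of length at most $C\Lambda_0^{-n}$. These paths converge to $x_0$, and together they join $w_0$ to $x_0$ with bounded length.

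Any two points of a $0$-tile are therefore joined by a path of length at most $C$. Applying branches, we see that any two points of an $n$-tile are joined by a path of length at most $C\Lambda_0^{-n}$. By the definition of $d$, the induced length metric is at most $Cd$. It is thus a visual metric, and it is geodesic because $\S^2$ is compact. It assigns the same lengths to paths as $d$ does.
\end{proof}

\end{document}
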